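# Optimal Row-wise Error Bounds for Randomized SVD

Claude

*Autonomous unpublished manuscript*

**Abstract.** Randomized singular value decomposition (RSVD) approximates the $k$ leading singular vectors of a matrix from a Gaussian sketch with $\ell$ columns. We bound its row-wise, $\ell_{2,\infty}$ and entrywise errors for every matrix, every $\ell\ge k$, every number of power iterations and every nonzero singular value gap. The bounds do not involve the ambient dimensions, and they can improve on those of Zhang and Tang by a power of $n$. A lower bound shows that our $\ell_{2,\infty}$ rate is the worst-case rate over $n\times n$ matrices. It is sharp up to an absolute constant when $\ell-k+1\ge\min\{k,\log n\}$, and up to $\sqrt{\log n}$ otherwise. When our $\ell_2$ error bound tends to zero, we also identify the row-wise error for each individual matrix up to a factor $1+o(1)$. As an application, we lower the number of power iterations required for inference on random graphs.

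## 1 Introduction

Spectral clustering, matrix completion and principal component analysis (PCA) all use the rows of a matrix of leading singular vectors. Guarantees such as exact recovery and asymptotic normality therefore require control of each row (Cape et al., 2019; Abbe et al., 2020). For large data the singular vectors are often computed by RSVD (Halko et al., 2011), and the numerical error must then be controlled row by row as well.

Most of the theory of RSVD concerns unitarily invariant norms. Zhang and Tang (2022) obtained $\ell_{2,\infty}$ and entrywise bounds for an arbitrary input matrix. Their $\ell_{2,\infty}$ bound has three terms, two of which grow linearly with the number of columns. It also requires oversampling and a sketch of at least logarithmic size.

This paper determines the correct rate. We remove the conditions on the sketch size, eliminate the third term, sharpen the other two, and prove a matching lower bound. Section 2 states the results and compares them with earlier work. Section 3 treats random graphs. The proofs for Section 2 follow the references.

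### 1.1 Notation

The letters $C,c$ denote positive absolute constants that may change between occurrences, and $\log_+x=\max\{0,\log x\}$. We write $\|\cdot\|$ for the Euclidean and spectral norms. The Frobenius, Schatten and maximum entry norms are $\|\cdot\|_F$, $\|\cdot\|_{S_q}$ and $\|\cdot\|_{\max}$. The $i$th row of $A$ is $[A]_i$, and $\|A\|_{2,\infty}=\max_i\|[A]_i\|$. For matrices with $k$ orthonormal columns,
$$d_{2,\infty}(U',U)=\inf_{O\text{ orthogonal}}\|U'-UO\|_{2,\infty}.$$
A Gaussian matrix has independent $\mathcal N(0,1)$ entries. Finally, $\|\xi\|_{L^q}=(\mathbb E\|\xi\|^q)^{1/q}$.

### 1.2 Randomized SVD

Let $M=U\Sigma V^\top+U_\perp\Sigma_\perp V_\perp^\top$ be an $m\times n$ matrix. Here $\Sigma$ contains the singular values $\sigma_1\ge\dots\ge\sigma_k$, and $\Sigma_\perp$ contains the remaining nonzero ones. We assume $\sigma_k>\sigma_{k+1}$, so that the target subspace is defined, and $\sigma_{k+1}>0$, since otherwise RSVD is exact.

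Draw an $n\times\ell$ Gaussian matrix $G$ with $\ell\ge k$, and fix $g\ge1$. If $M$ is symmetric, put $Y=M^gG$ and $\tilde g=g$. Otherwise put $Y=M(M^\top M)^gG$ and $\tilde g=2g+1$. The output $U_g$ is an orthonormal basis for the span of the $k$ leading left singular vectors of $Y$. In the analysis we choose the basis for which $U^\top U_g$ is symmetric positive semidefinite. This is the usual Procrustes alignment.

## 2 Theoretical results

Define
$$p=\ell-k+1,\qquad k_*=\min\{k,p\},\qquad t=(\sigma_{k+1}/\sigma_k)^{\tilde g},\qquad b=\frac{t}{1-t}\cdot\frac{\sqrt\ell}{p},$$
$$N=U_\perp(\Sigma_\perp/\sigma_k)^{\tilde g},\qquad r=\|N\|_F^2/t^2,\qquad \mu=\|U\|_{2,\infty}.$$
Thus $r\le\min\{m,n\}-k$ is the effective rank of the powered tail of $M$. For $\delta\in(0,1)$, let
$$b_\delta=\delta^{-1/p}b,\qquad \varepsilon=b_\delta\sqrt{r+\ell+\log(1/\delta)},\qquad \chi^2=\min\Big\{1,\frac{p+\log(k/(\delta\mu^2))}{k}\Big\}.$$
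Up to a constant, $\varepsilon$ bounds the $\ell_2$ error of $U_g$.

**Theorem 1.** *For all $M$, $\ell\ge k$, $g\ge1$ and $\delta\in(0,1)$, the following hold with probability at least $1-\delta$. For every row $i$,*
$$\|[U_g-U]_i\|\le Cb_\delta\frac{\|[N]_i\|}{t}\Big(k_*+\log\frac{\|N\|_F^2}{\delta\|[N]_i\|^2}\Big)^{1/2}+C\|[U]_i\|\min\{1,\varepsilon^2\},\tag{2.1}$$
*where the first term is zero if $[N]_i=0$. Moreover,*
$$\begin{aligned}d_{2,\infty}(U_g,U)\le\|U_g-U\|_{2,\infty}\le{}&C\min\Big\{1,\;b_\delta\sqrt{k_*+\log(1/\delta)+\log_+\min\{r,k/b\}}\Big\}\\&+C\mu\min\{1,\varepsilon\}\min\{1,\chi\varepsilon\}.\end{aligned}\tag{2.2}$$
*For a single fixed row, the logarithm in (2.1) may be replaced by $\log(1/\delta)$.*

**Theorem 2.** *In the same setting, let $\bar b=b_\delta\sqrt{k+\log(r/\delta)}$ and $\sigma_*=\min\{\sigma_1,(1+\varepsilon)\sigma_k\}$. With probability at least $1-\delta$,*
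$$\|(U_gU_g^\top-UU^\top)M\|_{\max}\le C\sigma_*\|V\|_{2,\infty}\big(\bar b+\mu\min\{1,\varepsilon^2\}\big)+C\sigma_{k+1}\bar b\,(\mu+\bar b).$$

**Remark 1 (Illustration of the rate).** Suppose that $t\le1/2$, $\log(1/\delta)\le\ell\le n$, and $p$ is at least a fixed fraction of $\ell$. Then $b_\delta\asymp t/\sqrt\ell$, and (2.2) gives
$$d_{2,\infty}(U_g,U)\lesssim t\sqrt{\frac{k+\log(n/\delta)}{\ell}}+\mu\min\Big\{1,\frac{nt^2}{\ell}\Big\}.\tag{2.3}$$
If $\mu\lesssim\sqrt{k/n}$, the first term absorbs the second.

**Remark 2 (Technical ideas).** When $\varepsilon\gg1$, the sketch $Y$ need not have a useful gap after its $k$th singular value, so we cannot rely on perturbation theory. Instead we remove a few trailing singular directions and compare them with the $k$ leading ones, whose variances are larger. This controls a resolvent at the $k$th eigenvalue, wherever that eigenvalue lies (Lemma S3). A sign symmetry extends the bound to arbitrary rows (Lemma S4). Integration by parts along rotations then caps the logarithm independently of $r$ (Lemma S5).

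### 2.1 Lower bound and sharpness

**Theorem 3.** *Fix $k\le\ell\le n$, $g\ge1$, $t\in(0,1)$ and $2\sqrt{k/n}\le\mu\le1$, and define $p,k_*,b$ as above. Let $\mathcal C$ be the class of symmetric $n\times n$ matrices with $(\sigma_{k+1}/\sigma_k)^g\le t$ and $\|U\|_{2,\infty}\le\mu$. Put*
$$\Phi=\min\Big\{1,\;b\sqrt{k_*+\log_+\min\{n,1/b\}}\Big\}+\mu\min\{1,b\sqrt n\}\min\{1,b\sqrt{np/\ell}\}.$$
*Then*
$$c\,\Phi\le\sup_{M\in\mathcal C}\operatorname{median}\,d_{2,\infty}(U_g,U)\le C\,\Phi\sqrt{1+\frac{\min\{k,\log n\}}{p}}.$$

Thus $\Phi$ is the exact worst-case order, for all gaps and all $g$, if $\ell\ge2k$, or $\ell\ge k+\log n$, or $k$ is bounded. We do not close the logarithmic gap that remains when $p\ll\min\{k,\log n\}$. We also make no optimality claim for Theorem 2.

### 2.2 Refined bounds for individual matrices

For a set $\mathcal I$ of rows, write $\|A\|_{\mathcal I}=\max_{i\in\mathcal I}\|[A]_i\|$. Define
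$$F=U_\perp\Sigma_\perp^{\tilde g}(V_\perp^\top G)(V^\top G)^\dagger\Sigma^{-\tilde g},\qquad L=F-\tfrac12UF^\top F.$$
For symmetric $M$, the signs of the columns of $V$ and $V_\perp$ in this formula are those in the SVD of $M^g$. Given $V^\top G$, the matrix $F$ is centered and normally distributed.

**Theorem 4.** *If $\varepsilon\le c$, then for each fixed $\mathcal I$, with probability at least $1-\delta$,*
$$\|U_g-U-L\|_{\mathcal I}\le C\delta^{-3}\varepsilon^2\,\|L\|_{\mathcal I}.$$

The error here is relative, and no assumption on coherence or conditioning is made. In particular, if $b\sqrt{r+\ell}\to0$, then
$$\|U_g-U\|_{2,\infty}\big/\|L\|_{2,\infty}\to1$$
in probability, uniformly over all input matrices. The same holds for any single row on which $L$ does not vanish identically.

### 2.3 Comparison with existing results

The closest result is Theorem 2 of Zhang and Tang (2022). Take $m\asymp n$, fix their parameter $c_{\rm gap}$, and ask for a polynomially small failure probability. They assume $\ell\le n$ and $\ell-k\gtrsim k+\log n$, and obtain
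$$d_{2,\infty}(U_g,U)\lesssim t\sqrt{\frac{k\log n}{\ell}}+\mu\frac{nt^2}{\ell}+\frac{nt^3\sqrt{\log n}}{\ell}.\tag{2.4}$$
Compared with (2.4), the bound (2.3) replaces $k\log n$ by $k+\log n$, caps the second term, and has no third term. For example, take bounded $k$, $\ell\asymp\log n$, $\mu\asymp n^{-1/2}$ and $t=n^{-1/3}$. Then (2.4) is of order $(\log n)^{-1/2}$, while (2.3) is of order $n^{-1/3}$.

Theorem 1 also covers $\ell=k$, which they exclude, and $t>1/2$, where their bound is vacuous. In their supplementary row-specific bound only one term depends on the row, whereas both terms of (2.1) do. Their entrywise bound is proportional to $\sigma_1$, and Theorem 2 replaces this factor by $\sigma_k$ when $\varepsilon\lesssim1$.

Charisopoulos et al. (2020) study $\ell_{2,\infty}$ convergence of subspace iteration under an additional condition on the matrix. Saibaba (2019), Dong et al. (2022) and Wang and Townsend (2026) analyze canonical angles, and Epperly and Webber (2026) give sharp bounds for low-rank approximation error. Those four papers do not control individual rows.

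The columns of $Y$ form a Gaussian sample, so our problem is also one of PCA. The bounds of Koltchinskii and Lounici (2016) and Jirak and Wahl (2018) need an effective or relative rank that is small compared with the sample size. Bloemendal et al. (2016) go beyond this regime for finite-rank perturbations of the identity. Theorem 1 needs neither restriction.

Several of our tools are borrowed. The Procrustes decomposition follows Cape et al. (2019) and Zhang and Tang (2022), and leave-one-out arguments are standard (Abbe et al., 2020). Sign symmetry of sample eigenspaces was used by Fan et al. (2019), and separating the largest coefficients of a Rademacher sum appears in Hitczenko (1993). Wahl (2022) exploits rotational equivariance to prove lower bounds for PCA. The matrix $F$ appears in Halko et al. (2011), and the quadratic equation for an invariant subspace is classical (Stewart, 1973).

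## 3 Random graph inference

Let $M$ be the adjacency matrix of a random graph, independent of $G$, with average degree $n\rho_n\asymp n^\alpha$ for some $\alpha\in(0,1]$. Suppose $\mathbb EM$ has fixed rank $k$ and singular vectors $U_\star$ with $\|U_\star\|_{2,\infty}\lesssim n^{-1/2}$. Assume that, with probability tending to one,
$$\sigma_{k+1}/\sigma_k\lesssim(n\rho_n)^{-1/2},\qquad d_{2,\infty}(U,U_\star)\lesssim\sqrt{\log n}\big/(n\sqrt{\rho_n}).$$
This is the setting of Section 3 of Zhang and Tang (2022).

**Corollary 1.** *Fix $g\ge1$ and let $k\le\ell\le n$.*

1. *If $\ell n^{\alpha(g-1)}\gtrsim n$, then $d_{2,\infty}(U_g,U_\star)=O_{\mathbb P}\big(\sqrt{\log n}/(n\sqrt{\rho_n})\big)$.*
2. *If $\ell n^{\alpha(g-1)}/n\to\infty$, then $n\sqrt{\rho_n}\,[U_g-U]_i\to0$ in probability for each fixed $i$. Hence row-wise limit theorems for $U$ at this scale also hold for $U_g$.*

*Proof.* Condition on $M$ and fix $\delta$. We have $\mu\lesssim n^{-1/2}$ and $b\lesssim n^{-\alpha g/2}\ell^{-1/2}$, and so $\mu\min\{1,\varepsilon^2\}\le\mu\varepsilon\lesssim b$. By Theorem 1, a fixed row of $U_g-U$ is $O_{\mathbb P}(b)$ and the largest row is $O_{\mathbb P}(b\sqrt{\log n})$. Both claims follow because $n\sqrt{\rho_n}\asymp n^{(1+\alpha)/2}$. ∎

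For the first conclusion, Zhang and Tang also require $g\ge\frac13+\frac{\log(n^3/\ell^2)}{3\log(n\rho_n)}$. When $\ell\asymp n$, this is about $(1+1/\alpha)/3$ iterations, whereas one suffices. When $\ell\asymp\log n$, their normal approximation theorem assumes $g\ge2+1/\alpha$, whereas $g\ge1+1/\alpha$ suffices.

# Supplement: Proofs for Section 2

## S1 Preliminaries

Replacing $\delta$ by $\delta/C$ changes only the constants in our theorems, so failure probabilities $C\delta$ suffice.

Normalize $\sigma_k=1$. Let $u_j$ be the left singular vectors of $M$, and put $\lambda_j=\sigma_j^{2\tilde g}$. Then
$$Y=U\Sigma^{\tilde g}G_1+NG_2=\sum_j\sqrt{\lambda_j}\,u_j\gamma_j^\top,$$
where $G_1,G_2$ are independent Gaussian matrices with rows $\gamma_j^\top$ for $j\le k$ and $j>k$, respectively.

Let $K=Y^\top Y=\sum_j\lambda_j\gamma_j\gamma_j^\top$. Its nonzero eigenvalues are almost surely distinct. Let $\nu=\operatorname{diag}(\nu_1,\dots,\nu_k)$ contain the largest ones, and let $W=(w_1,\dots,w_k)$ contain the eigenvectors, chosen as a measurable function of $K$. Put
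$$P=UU^\top,\quad \Pi=U_gU_g^\top,\quad X=(I-P)U_g,\quad H=U^\top U_g=(I-X^\top X)^{1/2},\quad\Gamma=G_2W.$$
Then $X$ equals $N\Gamma\nu^{-1/2}$ up to a right orthogonal factor, and
$$U_g-U=X-UX^\top X(I+H)^{-1}.\tag{S1}$$

Let $D=G_1^\dagger\Sigma^{-\tilde g}=(U^\top Y)^\dagger$. We have $F=NG_2D$, $YD=U+F$ and $\nu_k^{-1/2}\le\|D\|\le\|G_1^\dagger\|$. Since $X^\top X=U^\top(I-\Pi)U$ and $\|(I-\Pi)Y\|=\sigma_{k+1}(Y)\le\|NG_2\|$, every $v\in\mathbb R^k$ satisfies
$$\|Xv\|=\|(I-\Pi)(Y-NG_2)Dv\|\le2\|NG_2\|\,\|Dv\|.\tag{S2}$$

Let $B=NG_2O_\perp$, where $O_\perp$ is an orthonormal basis of $\ker G_1$. Given $G_1$, the matrices $B$ and $F$ are independent, and
$$S:=YY^\top=(U+F)(D^\top D)^{-1}(U+F)^\top+BB^\top.\tag{S3}$$
The matrix $I-P-FU^\top$ annihilates $U+F$ and fixes $B$. Applying it to $U_g=SU_g(U_g^\top SU_g)^{-1}$ gives $X-FH=BB^\top X(U_g^\top SU_g)^{-1}$. Hence, for $1\le q\le\infty$,
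$$\sqrt{1-\|X\|^2}\,\|F\|_{S_q}\le(1+\|B\|^2\|D\|^2)\,\|X\|_{S_q}.\tag{S4}$$

We use two standard facts. First, for fixed vectors $v_j$ and independent standard normals or random signs $\epsilon_j$,
$$\Big\|\sum_j\epsilon_jv_j\Big\|_{L^{2q}}^2\le C\sum_j\|v_j\|^2+Cq\Big\|\sum_jv_jv_j^\top\Big\|,\qquad q\ge1.\tag{S5}$$
For normals this is Gaussian concentration, and for signs it then follows by Jensen's inequality.

Second, suppose $\mathbb P(\xi_i>a_i\sqrt{d+q})\le Ce^{-q}$ for all $q\ge0$, where $d\ge1$ and $\sum_i a_i^2\le A$. By a union bound, with probability at least $1-C\delta$,
$$\xi_i\le a_i\sqrt{d+\log(A/(\delta a_i^2))}\quad\text{for all }i.\tag{S6}$$
The right side is nondecreasing in $a_i\in[0,\sqrt A]$.

## S2 Technical lemmas

**Lemma S1.** *Let $\theta_i$ be independent standard Gaussian vectors of dimension at most $d$. There is an absolute constant $C_0\ge1$ such that each of the following holds with probability at least $1-Ce^{-d}$.*

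*(i) For fixed nonnegative weights $\rho$, $\ \|\sum_i\rho_i(\theta_i\theta_i^\top-I)\|\le C_0(\sqrt d\,\|\rho\|_2+d\|\rho\|_\infty)$.*

*(ii) Simultaneously for all finite nonincreasing nonnegative sequences $\rho$, $\ \|\sum_i\rho_i(\theta_i\theta_i^\top-I)\|\le\frac12\|\rho\|_1+C_0d\|\rho\|_\infty$.*

*Proof.* Part (i) is Bernstein's inequality on a $1/4$-net of the sphere. For (ii), apply (i) with unit weights to the first $j$ vectors, with $d+cj$ in place of $d$ and $c$ small. A union bound gives $\|\sum_{i\le j}(\theta_i\theta_i^\top-I)\|\le j/2+Cd$ for all $j$. Now sum by parts. ∎

Put $\beta=2e\delta^{-1/p}\sqrt\ell/p$ and $\bar\varepsilon=2\beta t(\sqrt r+\sqrt\ell+\sqrt{2\log(1/\delta)})\le C\varepsilon$. Define the events
$$\mathcal G=\Big\{\sigma_{j+1}(G_1^\dagger)\le\frac{\beta p}{p+j}\text{ for }0\le j<k\Big\},\qquad\mathcal E=\{2\beta\|NG_2\|\le\bar\varepsilon\}.$$
The bound $\mathbb E\|NG_2\|\le\|N\|_F+\|N\|\sqrt\ell$ and Gaussian concentration give $\mathbb P(\mathcal E)\ge1-\delta$. On $\mathcal G$ we have $\|G_1^\dagger\|\le\beta$ and $\|G_1^\dagger\|_F^2\le2p\beta^2$. On $\mathcal G\cap\mathcal E$, each of $\|X\|$, $\|F\|$ and $\beta\|B\|$ is at most $\bar\varepsilon$.

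**Lemma S2.** *We have $\mathbb P(\mathcal G)\ge1-\delta$. Also, with probability at least $0.98$,*
$$\|G_1^\dagger\|_{S_q}\ge c\,k_*^{1/q}\sqrt\ell/p\qquad\text{for }q\in\{2,4,\infty\}.$$

*Proof.* Let $G'$ consist of the first $k-j$ rows of $G_1$. By interlacing, $\sigma_{j+1}(G_1^\dagger)\le\|G'^\dagger\|$. The Chen–Dongarra bound (Halko et al., 2011, Proposition A.3) gives
$$\mathbb P\big(\|G'^\dagger\|>ex\sqrt\ell/(p+j)\big)\le x^{-(p+j)},\qquad x\ge1.$$
For a single row this is the usual $\chi^2$ lower tail bound. Taking $x=2\delta^{-1/p}$ and summing over $j$ proves the first claim.

Each diagonal entry of $(G_1G_1^\top)^{-1}$ is the reciprocal of a $\chi^2_p$ variable. The Cauchy–Schwarz and Markov inequalities therefore give $\|G_1^\dagger\|_F^2\ge k/(100p)$ with probability at least $0.99$.

On $\mathcal G$ with $\delta=0.01$, the singular values after the first $Ap$ contribute at most $C\ell/(Ap)$ to this sum. There are no such values unless $k>Ap$, in which case $\ell\le2k$. So for a large absolute integer $A$, at most $Ak_*$ singular values have squares summing to at least $k/(200p)\ge ck_*\ell/p^2$. Hölder's inequality completes the proof. ∎

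The next lemma is the main step. It makes no assumption on the trailing spectrum.

**Lemma S3.** *Let $J$ be a nonempty set of at most $q$ indices larger than $k$, and let $\tau=\max_{j\in J}\lambda_j$. Let $\Theta$ have rows $\gamma_j^\top$, $j\in J$. With probability at least $1-Ce^{-q}$,*
$$\|\Theta W\|\le C\sqrt{k+q}\,/(1-\tau).$$

*Proof.* Put $d=k+q$, and fix an absolute constant $A>0$ with $A^2/2\ge C_0(2A+3)$. If $\ell\le A^2d$, the standard bound on $\|\Theta\|$ suffices. Assume $\ell>A^2d$, and define
$$K_0=K-\Theta^\top\Lambda\Theta,\qquad K_{00}=K_0-\sum_{j\le k}\lambda_j\gamma_j\gamma_j^\top,\qquad\Lambda=\operatorname{diag}(\lambda_j)_{j\in J}.$$
Let $\alpha_1\ge\dots\ge\alpha_\ell$ and $\kappa_1\ge\dots\ge\kappa_\ell$ be the eigenvalues of $K_0$ and $K_{00}$.

**Step 1: the spectrum of $K_0$.** For $z\in\mathbb R$ and $\eta>0$, put $\rho_i=((z-\kappa_i)_++\eta)^{-1}\le1/\eta$. We choose $z,\eta$, depending only on $K_{00}$, so that
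$$\eta\|\rho\|_2=A\sqrt d,\qquad\|\rho\|_1-C_0(A+1)d/\eta=1.\tag{S7}$$
To see that this is possible, fix $\eta$. On $z\ge\kappa_\ell$, the function $\eta^2\|\rho\|_2^2$ decreases strictly from $\ell$ to $0$. The first equation thus defines a continuous function $z(\eta)$. Along it, the left side of the second equation lies between $(A^2-C_0(A+1))d/\eta$ and $\ell/\eta$, so it takes the value $1$. We take the smallest such $\eta$.

Let $Q=((zI-K_{00})_++\eta I)^{-1}$. By Lemma S1(i) and (S7), $G_1QG_1^\top\succeq I$ except with probability $Ce^{-d}$. On this event, each $v=QG_1^\top y$ satisfies
$$\|G_1v\|^2\ge y^\top G_1QG_1^\top y=v^\top Q^{-1}v\ge v^\top((z+\eta)I-K_{00})v.$$
These vectors form a $k$-dimensional space, and $K_0\succeq K_{00}+G_1^\top G_1$. Hence $\alpha_k\ge z+\eta$. Interlacing gives $\alpha_{k+i}\le\kappa_i$. With $y_i=\alpha_k-\alpha_i$, it follows that
$$y_{k+i}\ge z+\eta-\kappa_i.$$

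Let $\mathcal L=\{i:y_i>2\eta\}$. Put $\omega_i=\eta/y_i$ on $\mathcal L$ and $\omega_i=1$ elsewhere. If $k+i\in\mathcal L$, then $y_{k+i}\ge1/\rho_i$. If $k+i\notin\mathcal L$, then $1/\rho_i\le2\eta$. In both cases $\omega_{k+i}\le2\eta\rho_i$, so
$$\|\omega\|_2^2\le k+4A^2d.\tag{S8}$$
For $k+i\in\mathcal L$ we also have
$$\frac{1-\omega_{k+i}}{y_{k+i}}\le\frac1{y_{k+i}+\eta}\le\frac{\rho_i}{1+\eta\rho_i}\le\rho_i-\frac{\eta\rho_i^2}{2}.\tag{S9}$$

**Step 2: a resolvent bound.** Condition on all $\gamma_j$ with $j\notin J$, and work in an eigenbasis of $K_0$. The columns $\theta_i$ of $\Theta$ are then independent standard Gaussian vectors. For $x\ge0$, define
$$\mathcal M(x)=\sum_{i\in\mathcal L}\frac{1-\omega_i}{x+y_i}\theta_i\theta_i^\top,\qquad\phi(x)=\sum_{i\in\mathcal L}\Big(\frac1{y_i}-\frac1{x+y_i}\Big)+d\Big(\frac1{2\eta}-\frac1{x+2\eta}\Big).$$
The following estimates hold together except with probability $Ce^{-d}$. By Lemma S1 and (S8), the matrix $\Theta_\omega=\Theta\operatorname{diag}(\omega)$ has norm at most $C\sqrt d$. By Lemma S1(i), (S7) and (S9),
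$$\|\mathcal M(0)\|\le1+\big(2C_0(A+1)-A^2/2\big)d/\eta\le1-C_0d/\eta.$$
On $\mathcal L$ we have $1/2\le1-\omega_i\le1$. Both $1/y_i-1/(x+y_i)$ and $(x+y_i)^{-2}$ are nonincreasing in $i\in\mathcal L$. Lemma S1(ii) therefore gives, for all $x\ge0$,
$$\mathcal M(0)-\mathcal M(x)\succeq\big(\phi(x)/4-C_0d/\eta\big)I,\qquad\|\mathcal M'(x)\|\le2C_0\phi'(x).$$
In particular $\|\mathcal M(x)\|\le1-\phi(x)/4$. So $\Psi(x)=(I-\mathcal M(x)\Lambda)^{-1}$ exists, and
$$\|\Psi(0)\|+\int_0^\infty\|\Psi'(x)\|\,dx\le\frac1{1-\tau}+\int_0^\infty\frac{2C_0\tau\phi'(x)\,dx}{(1-\tau+\tau\phi(x)/4)^2}\le\frac{1+8C_0}{1-\tau}.\tag{S10}$$

**Step 3: the eigenvector equation.** For $a\le k$, let $x_a=\nu_a-\alpha_k$, which is nonnegative because $K\succeq K_0$. The equation $Kw_a=\nu_aw_a$ reads $(x_a+y_i)w_a(i)=\theta_i^\top\Lambda\Theta w_a$. Consequently
$$\Theta w_a=\Theta_\omega w_a+\sum_{i\in\mathcal L}(1-\omega_i)w_a(i)\theta_i=\Theta_\omega w_a+\mathcal M(x_a)\Lambda\Theta w_a.$$
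Thus $\Theta w_a=\Psi(x_a)\Theta_\omega w_a$. In matrix form,
$$\Theta W=\Psi(0)\Theta_\omega W+\int_0^\infty\Psi'(x)\Theta_\omega W\operatorname{diag}(\mathbf 1\{x<x_a\})_{a\le k}\,dx.$$
The claim follows from (S10). ∎

**Lemma S4.** *Let $x=(x_j)_{j>k}\neq0$ be fixed, and let $\tau=\max\{\lambda_j:x_j\ne0\}$. For every integer $q\ge1$,*
$$\|x^\top\Gamma\|_{L^{2q}}\le\frac{C\|x\|\sqrt{k+q}}{1-\tau},\qquad\|x^\top\Gamma\nu^{-1/2}\mathbf 1_{\mathcal G}\|_{L^{2q}}\le\frac{C\beta\|x\|\sqrt{k_*+q}}{1-\tau}.$$

*Proof.* Write $\Gamma_j=W^\top\gamma_j$, and let $\Gamma_J$ be the submatrix of $\Gamma$ with rows in $J$. Integrating the tail bound of Lemma S3 gives
$$\|\Gamma_J\|_{L^{2q}}\le A_q:=C\sqrt{k+q}/(1-\tau)$$
for every subset $J$ of the support of $x$ with $|J|\le q$.

Sort the support by decreasing $|x_j|$ and cut it into consecutive blocks $J_0,J_1,\dots$ of size $q$, the last possibly smaller. The block $J_0$ contributes at most $\|x\|A_q$. For the other blocks, the numbers $m_s=\max_{j\in J_s}x_j^2$ satisfy $q\sum_{s\ge1}m_s\le\|x\|^2$.

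Changing the signs of the $\gamma_j$ preserves their joint law and leaves $K$, hence $W$, unchanged. We may therefore attach independent random signs to the $\Gamma_j$. By (S5) and Minkowski's inequality,
$$\Big\|\sum_{j\notin J_0}x_j\Gamma_j\Big\|_{L^{2q}}^2\le C\sum_jx_j^2\|\Gamma_j\|_{L^{2q}}^2+Cq\sum_{s\ge1}m_s\|\Gamma_{J_s}\|_{L^{2q}}^2\le C\|x\|^2A_q^2.$$
This proves the first bound. Since $\nu_k\ge\beta^{-2}$ on $\mathcal G$, it also proves the second when $k\le p$.

For $p<k$, note that on $\mathcal G$
$$W\nu^{-1}W^\top\preceq2(K+\beta^{-2}I)^{-1}\preceq2(G_1^\top G_1+\beta^{-2}I)^{-1}.$$
The last matrix has trace at most $6p\beta^2$ and norm at most $2\beta^2$. It is independent of $G_2^\top x\sim\mathcal N(0,\|x\|^2I)$, so (S5) gives the result. ∎

**Lemma S5.** *For $j>k$, the variable $\pi_j=u_j^\top\Pi u_j$ satisfies $\mathbb E[\pi_j^4\mathbf 1_{\mathcal G}]\le Ck^8\delta^{-4}(j-k)^{-2}$.*

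*Proof.* Put $h=j-k$, $\pi=\pi_j$, $y_i=\sqrt{\lambda_i}\gamma_i$ and $\Pi_{ij}=u_i^\top\Pi u_j$. For $k\le i<j$, let $\partial_i$ denote differentiation along the rotation $\dot y_j=y_i$, $\dot y_i=-y_j$. This rotation conjugates $\Pi$, so $\partial_i\pi=2\Pi_{ij}$ and $\partial_i\Pi_{ij}=\Pi_{ii}-\pi$. It preserves Lebesgue measure, so integration by parts gives
$$\mathbb E\,\partial_i(\pi^3\Pi_{ij})=\mathbb E[\pi^3\Pi_{ij}\psi_i],\qquad\psi_i=(\lambda_j^{-1}-\lambda_i^{-1})\langle y_i,y_j\rangle.$$
Sum over the $h$ values of $i$, using $\sum_i\Pi_{ij}^2\le\pi$ and $\sum_i\Pi_{ii}\le k$. We obtain
$$h\,\mathbb E\pi^4\le(k+6)\mathbb E\pi^3+\mathbb E[\pi^{7/2}\|\psi\|].$$
By Hölder's inequality, $h\|\pi\|_{L^4}\le k+6+\|\psi\|_{L^8}\|\pi\|_{L^4}^{1/2}$.

Let $\xi=\lambda_j/(1-\lambda_j)^2$. Since $\lambda_j\le\lambda_i\le1$,
$$\|\psi\|_{L^8}^2\le C\ell\sum_{k\le i<j}\frac{(\lambda_i-\lambda_j)^2}{\lambda_i\lambda_j}\le\frac{Ch\ell}{\xi}.$$
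Hence $\|\pi\|_{L^4}\le C(k+\ell/\xi)/h$. Lemma S4 gives a second bound, $\|\pi\mathbf 1_{\mathcal G}\|_{L^4}\le Ck\beta^2\xi$. The smaller of the two is at most $Ck/h+C\beta\sqrt{k\ell/h}$. Finally, $\beta\sqrt\ell\le2ek/\delta$ because $\ell\le kp$. ∎

## S3 Proof of Theorem 1

**The row-wise bound.** Apply Lemma S4 with $x=[N]_i$ and $\tau\le t^2$. Markov's inequality gives
$$\mathbb P\Big(\|[X]_i\|\mathbf 1_{\mathcal G}>Cb_\delta t^{-1}\|[N]_i\|\sqrt{k_*+q}\Big)\le e^{-q},\qquad q\ge0.$$
On $\mathcal G\cap\mathcal E$, row $i$ of the second term in (S1) has norm at most $\|[U]_i\|\min\{1,\bar\varepsilon^2\}$. This proves the statement for a fixed row, and (S6) gives (2.1).

**Bounding $\|X\|_{2,\infty}$.** Since $\|[N]_i\|\le t$, the monotonicity in (S6) gives
$$\|X\|_{2,\infty}\le Cb_\delta\sqrt{k_*+\log(r/\delta)}.\tag{S11}$$
We also have $\|X\|_{2,\infty}\le1$. It remains to prove (S11) with $k/b$ in place of $r$ when $b<1$.

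Put $h_0=\lceil k^8\delta^{-5}b^{-8}\rceil$. Split $X=X^{(1)}+X^{(2)}$, where $X^{(1)}$ is the component along the $u_j$ with $k<j\le k+h_0$. The argument for (S11), applied to these columns of $N$, bounds $X^{(1)}$ with $h_0$ in place of $r$. This is of the required order.

By Lemma S5, with probability at least $1-C\delta$ we have $\pi_j\le b^2$ for all $j>k+h_0$. The numbers $a_i^2=\sum_{j>k+h_0}u_j(i)^2\pi_j$ then satisfy $a_i\le b$ and $\sum_ia_i^2\le k$. Attach independent signs to the $\gamma_j$, $j>k$, which leaves the $\pi_j$ unchanged. Applying (S5) and (S6) to the signs alone gives
$$\|X^{(2)}\|_{2,\infty}\le Cb\sqrt{1+\log(k/(\delta b^2))}$$
except with probability $C\delta$. This is also of the required order.

**Bounding $\|UX^\top X\|_{2,\infty}$.** Given the singular values of $G_1$, its left singular vectors are Haar distributed. Concentration on the sphere thus shows that, for fixed $v$,
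$$\mathbb P\Big(\|G_1^\dagger v\|\mathbf 1_{\mathcal G}>C\beta\|v\|\sqrt{(p+q)/k}\Big)\le Ce^{-q}.$$
Apply this with $v=\Sigma^{-\tilde g}[U]_i$, and use (S6) with $\sum_i\|[U]_i\|^2=k$. Together with $\|D\|\le\beta$, this gives $\max_i\|D[U]_i\|\le C\beta\mu\chi$. By (S2),
$$\|UX^\top X\|_{2,\infty}\le\|X\|\max_i\|X[U]_i\|\le C\mu\min\{1,\varepsilon\}\min\{1,\chi\varepsilon\}.$$
Substituting these bounds in (S1) proves (2.2). ∎

## S4 Proof of Theorem 2

Let $M_\perp=U_\perp\Sigma_\perp V_\perp^\top$. Then
$$(\Pi-P)M=(I-P)\Pi U\Sigma V^\top-UX^\top X\Sigma V^\top+\Pi M_\perp.\tag{S12}$$
Apply the first bound of Lemma S4 and (S6) to the rows of $N$ and of $V_\perp\Sigma_\perp^{\tilde g+1}$. With probability at least $1-C\delta$, the event $\mathcal G\cap\mathcal E$ holds and
$$\|X\|_{2,\infty}\le\beta\|N\Gamma\|_{2,\infty}\le C\bar b,\qquad\|M_\perp^\top U_g\|_{2,\infty}\le C\sigma_{k+1}\bar b.$$

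For the first term of (S12), the identities $U\Sigma^{\tilde g}=(Y-NG_2)G_1^\dagger$ and $\Pi Y=YWW^\top$ give
$$(I-P)\Pi U\Sigma^{\tilde g}=N\Gamma W^\top G_1^\dagger-XX^\top NG_2G_1^\dagger.$$
Since $\|\Sigma^{1-\tilde g}\|\le1$, the rows of $(I-P)\Pi U\Sigma$ have norm at most $C(1+\varepsilon)\bar b$. They also have norm at most $\sigma_1\|X\|_{2,\infty}$. The entries of the first term are therefore at most $C\sigma_*\bar b\|V\|_{2,\infty}$.

For the second term, (S2) gives $\|X\Sigma\|\le\min\{\sigma_1,\bar\varepsilon\}$. Hence $\|X^\top X\Sigma\|\le C\sigma_*\min\{1,\varepsilon^2\}$, and the entries are at most $\mu\|V\|_{2,\infty}$ times this quantity.

The entries of the third term are at most $\|U_g\|_{2,\infty}\|M_\perp^\top U_g\|_{2,\infty}\le C(\mu+\bar b)\sigma_{k+1}\bar b$. ∎

## S5 Proof of Theorem 3

Write $\Phi_1,\Phi_2$ for the two terms of $\Phi$. Both are nondecreasing in $t$ and $\mu$.

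For the upper bound, take $\delta=1/4$ in (2.2) and put $\kappa=1+\min\{k,\log n\}/p$. Since $r$, $\ell$ and $k/\|U\|_{2,\infty}^2$ are at most $n$, we have
$$\varepsilon\le Cb\sqrt n,\qquad\chi^2\le C\kappa p/\ell,\qquad k_*+\log k\le2\kappa k_*.$$
The upper bound follows.

For the lower bound we may treat $\Phi_1$ and $\Phi_2$ separately. All our examples are positive semidefinite. The columns of $U$ are normalized indicators of disjoint sets of size $\lceil\mu^{-2}\rceil$. They occupy at most $n/2$ coordinates, and their nonzero entries lie in $[\mu/\sqrt2,\mu]$. The matrix $U_\perp$ consists of $h\le n/2$ of the other coordinate vectors, and $N=tU_\perp$.

**The term $\Phi_1$.** Decreasing $t$ if necessary, which leaves $\Phi_1=1$ in that case, we may assume $k_*b^2\le1$. Take $\Sigma=I$ and $1\le h\le\min\{n/2,b^{-2}\}$. We claim that, with probability at least $0.9$,
$$\|X\|\ge cb\sqrt{k_*+h}.\tag{S13}$$
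In each case below, the constants are chosen so that the stated estimates hold together with this probability.

Suppose $t\le1/2$. Consider one nonzero row of $F=tU_\perp G_2G_1^\dagger$, and the image under $F$ of the top right singular vector of $G_1^\dagger$. Together with Lemma S2, these give
$$\|F\|\ge ct(\|G_1^\dagger\|_F+\sqrt h\,\|G_1^\dagger\|)\ge cb\sqrt{k_*+h}.$$
Also $\|B\|^2\|D\|^2\le Ct^2(p+h)\ell/p^2\le C$. Here we used $hb^2\le1$, together with $\ell\le2p$ if $p\ge k$ and $pb^2\le1$ otherwise. Now (S4) gives $\|X\|\ge c\min\{1,\|F\|\}$, which proves (S13).

Suppose $t>1/2$. Then $k_*b^2\le1$ forces $p>k$. It follows that $b\asymp((1-t)\sqrt\ell)^{-1}$ and $k+h\le C\ell(1-t)^2$. On the $(k+h)$-dimensional range of $M$, Lemma S1(i) gives
$$\|S-\ell I\|\le\ell(1-t^2)+C\big(\sqrt{\ell(k+h)}+k+h\big)\le C\ell(1-t).$$
One row and one column of $U_\perp^\top SU=tG_2G_1^\top$ show that its norm is at least $c\sqrt{\ell(k+h)}$. Since $\Pi$ commutes with $S$ and $\|P-\Pi\|=\|X\|$,
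$$\|U_\perp^\top SU\|\le\|PS-SP\|\le2\|X\|\,\|S-\ell I\|.$$
This proves (S13) again.

The matrix $U$ vanishes on the rows that support $X$, so $d_{2,\infty}(U_g,U)\ge\|X\|_{2,\infty}$. Taking $h=1$ gives the lower bound $cb\sqrt{k_*}$.

Next take $h$ as large as allowed. By rotational invariance, the top left singular vector of $U_\perp^\top X$ is uniform on the sphere, up to sign. With probability at least $0.9$ it has an entry of size at least $c\sqrt{\log(eh)/h}$. With probability at least $0.8$, we therefore have $\|X\|_{2,\infty}\ge cb\sqrt{\log(eh)}$. One of these two examples has median error at least $c\Phi_1$.

**The term $\Phi_2$.** Let $c_1\le1/4$ be a small absolute constant. We may decrease $t$ so that $t^2n\le c_1p$, since this multiplies $\Phi_2$ by a factor of at least $c_1$. Then $t\le1/2$. Set
$$h=\lfloor n/2\rfloor\ge2k,\qquad k'=\min\{k,\lfloor c_1p^2/(t^2n)\rfloor\},\qquad\ell'=k'+p-1,\qquad\zeta=t\sqrt{n\ell'}/p.$$
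These choices give $\min\{k',p\}=k_*$ and $c\min\{1,b\sqrt n\}\le\zeta\le\sqrt{2c_1}$.

Take $\Sigma^g=\operatorname{diag}(sI_{k-k'},I_{k'})$, and let $D',F',X'$ be the last $k'$ columns of $D,F,X$. The matrices $D'$ and $F'$ do not depend on $s$. By the Schur complement formula, the singular values of $D'$ are distributed as those of the pseudoinverse of a $k'\times\ell'$ Gaussian matrix. Apply Lemma S2 to this matrix, and also to bound below the least singular value of an $h\times k'$ Gaussian matrix. For small $c_1$, with probability at least $0.9$,
$$\|NG_2\|\,\|D'\|\le C\zeta\le1/5,\qquad\|F'\|_{S_4}\ge ct\sqrt n\,\|D'\|_{S_4}\ge c\zeta k_*^{1/4}.$$
As $s\to\infty$, the other columns of $D$ tend to zero, and by (S2) so do those of $X$. Hence, for a sufficiently large fixed $s$, (S2) and (S4) give, with probability at least $0.8$,
$$\|X'^\top X'\|_F=\|X'\|_{S_4}^2\ge c\zeta^2\sqrt{k_*}.$$

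Let $O$ be any orthogonal matrix, and let $H',O'$ be the last $k'$ rows of $H,O$. Since $X'^\top X'=O'O'^\top-H'H'^\top$, we have $\|X'^\top X'\|_F\le2\|H'-O'\|_F$. On the support of $U$, the matrix $U_g-UO$ equals $U(H-O)$. Therefore
$$\|U_g-UO\|_{2,\infty}\ge\frac{\mu\|H'-O'\|_F}{\sqrt{2k'}}\ge c\mu\zeta^2\sqrt{k_*/k'}\ge c\mu\,\zeta\,t\sqrt{n/p}\ge c\Phi_2,$$
where we used $k_*\ell'\ge k'p$. ∎

## S6 Proof of Theorem 4

Condition on a value of $G_1$ for which $\mathcal G$ holds. We may assume $\bar\varepsilon\le1/4$. We repeatedly use $\|AA'\|_{\mathcal I}\le\|A\|_{\mathcal I}\|A'\|$. Put
$$\mathsf e=\mathbb E\|L\|_{\mathcal I},\qquad\Omega=\beta^2BB^\top,\qquad\Delta=D^\top D/\beta^2\preceq I.$$
The symmetry $F\mapsto-F$ gives $\mathbb E\|F\|_{\mathcal I}\le\mathsf e$ and $\mathbb E\|UF^\top F\|_{\mathcal I}\le2\mathsf e$.

**Step 1: Gaussian comparisons.** Let $f_{ij}=\|U\Delta^jF^\top\Omega^iF\|_{\mathcal I}$. We claim that, for $i,j\ge0$,
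$$\mathbb E[\|\Omega^iF\|_{\mathcal I}\mathbf 1_{\mathcal E}]\le\bar\varepsilon^{2i}\mathsf e,\qquad\mathbb E[f_{ij}\mathbf 1_{\mathcal E}]\le18\bar\varepsilon^{2i}\mathsf e.\tag{S14}$$
We may enlarge $\mathcal E$ to $\{\beta\|B\|\le\bar\varepsilon\}$, which is independent of $F$. After an orthogonal change of basis in $\mathbb R^k$, we can write $F=NZD_0$, $B=NZ'$ and $\Delta=D_0^2/\beta^2$. Here $D_0$ is diagonal and $Z,Z'$ are independent Gaussian matrices. We use the fact that increasing the covariance of a centered normal vector increases the mean of any seminorm.

For $i\ge1$, write $\Omega^iF=\beta B(\beta B^\top\Omega^{i-1}N)ZD_0$. The factor in parentheses has norm at most $t\bar\varepsilon^{2i-1}$. Let $Z''$ be an independent $(\ell-k)\times k$ Gaussian matrix. Comparing covariances, first given $B$ and then given $Z''$, bounds the first expectation in (S14) by
$$\beta t\bar\varepsilon^{2i-1}\mathbb E\|NZ'Z''D_0\|_{\mathcal I}\le\beta t\bar\varepsilon^{2i-1}\,\mathbb E\|Z''\|\;\mathbb E\|F\|_{\mathcal I}\le\bar\varepsilon^{2i}\mathsf e.$$

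For the second bound, condition on $B$. Then $F^\top\Omega^iF=\bar\varepsilon^{2i}D_0Z^\top AZD_0$ with $0\preceq A\preceq A_0:=N^\top N$. Define the seminorms $\mathcal N_j(\Xi)=\|U\Delta^jD_0\Xi D_0\|_{\mathcal I}$. The off-diagonal part of $Z^\top AZ$ is the average of $4QZ^\top AZ(I-Q)$ over all diagonal $0/1$ matrices $Q$. For each such $Q$,
$$\mathbb E\mathcal N_j(QZ^\top AZ(I-Q))\le\mathbb E\mathcal N_0(QZ^\top A_0Z(I-Q))\le\mathbb E\mathcal N_0(Z^\top A_0Z(I-Q))\le2\mathsf e.$$
For the first inequality, diagonalize $A$, whose ordered eigenvalues are at most those of $A_0$, and compare covariances given $Z(I-Q)$. The second uses the symmetry $ZQ\mapsto-ZQ$. The third holds because $I-Q$ is a contraction commuting with $D_0$.

The off-diagonal part thus contributes at most $8\mathsf e$. Since diagonal matrices commute, the diagonal part satisfies $\mathcal N_j(\operatorname{diag}(Z^\top AZ))\le\mathcal N_0(\operatorname{diag}(Z^\top A_0Z))$. The latter has mean at most $2\mathsf e+8\mathsf e$. This proves (S14).

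**Step 2: the invariant subspace equation.** Work on $\mathcal E$, and put $T=XH^{-1}$. Then $\|T\|\le2\bar\varepsilon$ and
$$U_g=(U+T)(I+T^\top T)^{-1/2}.\tag{S15}$$
The range of $U+T$ is invariant under $S$, so $S(U+T)=(U+T)U^\top S(U+T)$. Substituting (S3) yields
$$T=F+\Omega TR,\qquad R=(I+F^\top T)^{-1}\Delta,\qquad\|R\|\le2.$$
Iterating this identity and transposing it give, respectively,
$$T-F=\sum_{i\ge1}\Omega^iFR^i,\qquad(T-F)^\top=\Delta T^\top\Omega-\Delta T^\top F(I+T^\top F)^{-1}T^\top\Omega.\tag{S16}$$
The first identity and (S14) imply $\mathbb E[\|T-F\|_{\mathcal I}\mathbf 1_{\mathcal E}]\le C\bar\varepsilon^2\mathsf e$.

Let $a_{ij}=\|U\Delta^jT^\top\Omega^iF\|_{\mathcal I}$. The second identity gives
$$a_{ij}\le f_{ij}+a_{i+1,j+1}+4\bar\varepsilon^{2i+4}a_{0,j+1}.$$
Take $v_0=1$ and $v_i=8^{i-1}\bar\varepsilon^{-2}$ for $i\ge1$. Then $v_{i+1}\ge8v_i$ and $\sum_iv_i\bar\varepsilon^{2i}\le3$. The sum $\mathcal S=\sum_{i,j\ge0}v_i2^{-j}a_{ij}$ is finite and satisfies
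$$\mathcal S\le\sum_{i,j}v_i2^{-j}f_{ij}+\big(\tfrac14+24\bar\varepsilon^4\big)\mathcal S.$$
Hence $\mathbb E[\mathcal S\mathbf 1_{\mathcal E}]\le C\mathsf e$ by (S14). Applying (S16) to $T^\top T-F^\top F=(T-F)^\top F+T^\top(T-F)$ gives
$$\|U(T^\top T-F^\top F)\|_{\mathcal I}\le a_{11}+4\bar\varepsilon^4a_{01}+\sum_{i\ge1}2^ia_{i0}\le C\bar\varepsilon^2\mathcal S.$$

**Step 3: putting the pieces together.** Expanding the inverse square root in (S15) gives
$$\|U_g-U-L\|_{\mathcal I}\le\|T-F\|_{\mathcal I}+\tfrac12\|U(T^\top T-F^\top F)\|_{\mathcal I}+C\bar\varepsilon^2\big(\|T\|_{\mathcal I}+\|UT^\top T\|_{\mathcal I}\big).$$
By Step 2, $\mathbb E[\|U_g-U-L\|_{\mathcal I}\mathbf 1_{\mathcal E}]\le C\bar\varepsilon^2\mathsf e$. Markov's inequality then gives $\|U_g-U-L\|_{\mathcal I}\le C\bar\varepsilon^2\mathsf e/\delta$ with probability at least $1-2\delta$. If $\mathsf e=0$, the proof is complete.

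Otherwise we use Theorem 8 of Carbery and Wright (2001). For a polynomial $L$ of degree at most two in Gaussian variables, with values in a normed space, it gives
$$\mathbb P(\|L\|\le x\,\mathbb E\|L\|)\le C\sqrt x,\qquad x>0.$$
Thus $\mathsf e\le\delta^{-2}\|L\|_{\mathcal I}$ with probability at least $1-C\delta$. Combining the two bounds and averaging over $G_1$ proves the theorem. ∎
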